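\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{A greedy construction of a Sidon set\\ which is an asymptotic basis of order 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of positive integers is a Sidon set if no integer is a sum of two of its elements in two essentially different ways. It is an asymptotic basis of order $h$ if the sums of $h$ of its elements miss only finitely many positive integers. Kiss, Rozgonyi and S\'andor, and independently Cilleruelo, showed by probabilistic methods that a Sidon set can be an asymptotic basis of order $4$. We give a short, self-contained proof of this theorem which uses only greedy choices and the pigeonhole principle.
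\end{abstract}
\textit{2020 Mathematics Subject Classification}: primary: 11B13, secondary: 11B75.

\section{Introduction}

For sets $\cA$ and $\cB$ of positive integers, write $\cA+\cB=\{a+b: a\in\cA,\ b\in\cB\}$, and for $h\ge 2$ write
\[
h\cA=\{a_1+\dots+a_h: a_1,\dots,a_h\in\cA\}.
\]
All intervals below are intervals of integers. We call $\cA$ a Sidon set if each element of $2\cA$ has only one representation $a+a'$ with $a,a'\in\cA$, $a\le a'$. We call $\cA$ an asymptotic basis of order $h$ if $h\cA$ contains all integers from some point on.

The question whether a Sidon set can be an asymptotic basis of order 3 was raised by P. Erd\H{o}s, A. S\'ark\"ozy and V. T. S\'os \cite{ESS1}, \cite{ESS2}. Order 7 was reached by J.-M. Deshouillers and A. Plagne \cite{DP}, and order 5 by S. Z. Kiss \cite{K}. In \cite{KRS} S. Z. Kiss, E. Rozgonyi and C. S\'andor obtained order 4. Independently, J. Cilleruelo \cite{C} obtained order 4 with one of the summands of $n$ at most $n^{\varepsilon}$. Both proofs start from a random set, delete elements which violate the Sidon property, and then estimate the number of representations that are lost. For this, \cite{KRS} and its generalization \cite{KS} use the Kim--Vu inequality, while \cite{C} uses Janson's inequality, sunflowers and a modular Sidon basis. The original question was answered affirmatively by C. Pilatte \cite{P}, whose result was refined by W. Niu \cite{N}. These two papers depend on a deep theorem of W. Sawin on function fields. The purpose of this paper is to prove the theorem of \cite{KRS} without any of these tools.

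\begin{thm}
Some Sidon set of positive integers is an asymptotic basis of order $4$.
\end{thm}

\noindent The idea is the following. With $N$ of order $m^3$, we can greedily add a set $\cB$ of $m$ integers from $[1,N]$ to a small Sidon set so that $|3\cB|$ has order $N$. A few translates $x+3\cB$ then cover an interval of length comparable to $N$, and we would like to add the numbers $x$ as well. The Sidon condition may forbid on the order of $N$ values of $x$. However, if few of our elements exceed $N$, then only $o(N)$ of the forbidden values exceed $2N$, and for covering integers above $5N$ no other values matter.

Two of the ingredients are classical. Counting forbidden values is the usual way of analysing the greedy Sidon sequence of A. M. Mian and S. Chowla \cite{MC} (see also \cite{HR}), and greedy covering by translates is G. G. Lorentz's method \cite{L} for finding additive complements. To our knowledge they have not been combined in this way before. Note that the argument does not give the stronger theorems of \cite{C}, \cite{P} and \cite{N}, nor the lower bound of order $n^{1/7}$ for the number of representations which comes out of the proof in \cite{KRS}. We begin with two lemmas on enlarging a finite Sidon set.

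\section{Combinatorial tools}

Let $\cA$ be a finite Sidon set. A positive integer $x$ is \emph{free} for $\cA$ if $x\notin\cA$ and $\cA\cup\{x\}$ is a Sidon set. Otherwise $\cA$ \emph{forbids} $x$.

\begin{lem}
Let $N\ge 0$, and let $\cA$ be a finite Sidon set with at most $r$ elements greater than $N$. Then $\cA$ forbids at most $2r|\cA|^2$ integers greater than $2N$. In particular, taking $N=0$, it forbids at most $2|\cA|^3$ integers altogether.
\end{lem}

\noindent\textbf{Proof.} Every forbidden $x$ satisfies
\[
x+a''=a+a' \qquad\text{or}\qquad 2x=a+a'
\]
for some $a,a',a''\in\cA$ with $a\ge a'$. This is trivial if $x\in\cA$. If $x\notin\cA$, then some integer has two different representations as a sum of two elements of $\cA\cup\{x\}$. They have no term in common and $\cA$ is a Sidon set, so $x$ occurs in exactly one of them, which gives one of the two equations.

Both equations imply $x\le 2a$, so $x>2N$ forces $a>N$. Hence there are at most $r|\cA|^2+r|\cA|\le 2r|\cA|^2$ such $x$. $\blacksquare$

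\medskip
\noindent The second lemma produces many sums of three terms.

\begin{lem}
Let $m\ge 2$ be an integer, and let $\cA$ be a Sidon set with $|\cA|\le m$. Then there is a set $\cB\subseteq[1,18m^3]$ of $m$ elements such that $\cA\cup\cB$ is a Sidon set and $|3\cB|\ge m^3/16$.
\end{lem}

\noindent\textbf{Proof.} We start from $\cB=\emptyset$ and add one element at a time. Suppose that $|\cB|=j<m$ and that $\cA\cup\cB$ is a Sidon set, so that $|2\cB|=j(j+1)/2$. By Lemma 1, at least $18m^3-2(2m)^3=2m^3$ integers $x\in[1,18m^3]$ are free for $\cA\cup\cB$. The equation
\[
x+s=s',\qquad s\in 2\cB,\quad s'\in 3\cB,
\]
has at most $|2\cB||3\cB|\le m^3|2\cB|$ solutions $(x,s,s')$, so one of these free integers $x$ occurs in at most $|2\cB|/2$ solutions. For this $x$, at least half of the numbers $x+s$ with $s\in2\cB$ lie outside $3\cB$. Thus adding $x$ to $\cB$ increases $|3\cB|$ by at least $j(j+1)/4$. After $m$ steps,
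\[
|3\cB|\ge\sum_{j=0}^{m-1}\frac{j(j+1)}{4}=\frac{m^3-m}{12}\ge\frac{m^3}{16}. \qquad\blacksquare
\]

\section{Proof of Theorem 1}

Put $N_k=18\cdot 64^k$, and let $k_0$ be a large absolute constant. We construct Sidon sets $\emptyset=\cA_{k_0}\subseteq\cA_{k_0+1}\subseteq\dots$ such that, for every $k\ge k_0$,
\begin{equation}\label{size}
|\cA_k|\le 4^k,\qquad |\cA_k\cap(N_k,\infty)|\le 2^k,
\end{equation}
and
\begin{equation}\label{cover}
(5N_k,5N_{k+1}]\subseteq 4\cA_{k+1}.
\end{equation}
This is enough: the union $\cA$ of an increasing chain of Sidon sets is a Sidon set, and by (\ref{cover}) the set $4\cA$ contains every integer greater than $5N_{k_0}$.

Suppose that $\cA_k$ has been constructed and satisfies (\ref{size}). Write
\[
t=2^k,\qquad m=t^2,\qquad N=N_k=18m^3,
\]
so that the interval in (\ref{cover}) is $(5N,320N]$. First we apply Lemma 2 to $\cA_k$. It gives a set $\cB\subseteq[1,N]$ of $m$ elements such that $\cA_k\cup\cB$ is a Sidon set and $|3\cB|\ge m^3/16$.

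Next we choose a set $\cC$ of at most $t$ elements, one at a time, so that $\cD=\cA_k\cup\cB\cup\cC$ remains a Sidon set. We start from $\cC=\emptyset$, and at each step we denote by
\[
\cU=(5N,320N]\setminus(\cC+3\cB)
\]
the set of integers not yet covered. Suppose that $|\cC|<t$ and $\cU\ne\emptyset$. By (\ref{size}) and $\cB\subseteq[1,N]$, the set $\cD$ has at most $3m$ elements, and at most $2t$ of them exceed $N$. By Lemma 1, the number of integers greater than $2N$ which $\cD$ forbids is at most
\begin{equation}\label{few}
2\cdot 2t\cdot(3m)^2=\frac{36m^3}{t}\le\frac{m^3}{32},
\end{equation}
since $k_0$ is large.

Let $n\in\cU$. As $3\cB\subseteq[1,3N]$, the numbers $x=n-s$ with $s\in3\cB$ all lie in $(2N,320N]$. There are at least $m^3/16$ of them, so by (\ref{few}) at least $m^3/32$ of them are free for $\cD$. Hence there are at least $|\cU|m^3/32$ pairs $(n,x)$ such that $n\in\cU$, $x\le 320N$ is free for $\cD$, and $n\in x+3\cB$. By the pigeonhole principle, some free $x$ satisfies
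\[
|\cU\cap(x+3\cB)|\ge\frac{|\cU|m^3}{32\cdot320N}=\delta|\cU|,\qquad\text{where }\ \delta=\frac{1}{32\cdot320\cdot18}.
\]
We add this $x$ to $\cC$. Then $\cD$ is still a Sidon set, and $|\cU|$ is multiplied by at most $1-\delta$.

We stop when $\cU=\emptyset$ or $|\cC|=t$. In the second case
\[
|\cU|\le 320N(1-\delta)^t=5760\,t^6(1-\delta)^t<1,
\]
again since $k_0$ is large. So $\cU$ is empty in both cases, and the Sidon set $\cA_{k+1}=\cA_k\cup\cB\cup\cC$ satisfies (\ref{cover}). It has at most $3m\le 4^{k+1}$ elements, and at most $2t=2^{k+1}$ of them exceed $N_k$. As $N_{k+1}>N_k$, (\ref{size}) holds with $k+1$ in place of $k$. This finishes the induction and proves Theorem 1. $\blacksquare$

\medskip
\noindent\textbf{Remark.} Any given finite Sidon set satisfies (\ref{size}) for all large $k$, so it may be taken as $\cA_{k_0}$ once $k_0$ is large enough. Thus every finite Sidon set is contained in a Sidon set which is an asymptotic basis of order 4.

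\begin{thebibliography}{99}

\bibitem{C} J. Cilleruelo, \emph{On Sidon sets and asymptotic bases}, Proc. London Math. Soc. \textbf{111} (2015), 1206--1230. Preprint: \emph{Sidon basis}, arXiv:1304.5351.

\bibitem{DP} J.-M. Deshouillers, A. Plagne, \emph{A Sidon basis}, Acta Math. Hungar. \textbf{123} (2009), 233--238.

\bibitem{ESS1} P. Erd\H{o}s, A. S\'ark\"ozy, V. T. S\'os, \emph{On additive properties of general sequences}, Discrete Math. \textbf{136} (1994), 75--99.

\bibitem{ESS2} P. Erd\H{o}s, A. S\'ark\"ozy, V. T. S\'os, \emph{On sum sets of Sidon sets, I}, J. Number Theory \textbf{47} (1994), 329--347.

\bibitem{HR} H. Halberstam, K. F. Roth, \emph{Sequences}, Springer, New York, 1983.

\bibitem{K} S. Z. Kiss, \emph{On Sidon sets which are asymptotic bases}, Acta Math. Hungar. \textbf{128} (2010), 46--58.

\bibitem{KRS} S. Z. Kiss, E. Rozgonyi, C. S\'andor, \emph{On Sidon sets which are asymptotic bases of order 4}, Funct. Approx. Comment. Math. \textbf{51} (2014), 393--413; arXiv:1304.5749.

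\bibitem{KS} S. Z. Kiss, C. S\'andor, \emph{On $B_h[1]$-sets which are asymptotic bases of order $2h$}, arXiv:2202.13841.

\bibitem{L} G. G. Lorentz, \emph{On a problem of additive number theory}, Proc. Amer. Math. Soc. \textbf{5} (1954), 838--841.

\bibitem{MC} A. M. Mian, S. Chowla, \emph{On the $B_2$ sequences of Sidon}, Proc. Nat. Acad. Sci. India Sect. A \textbf{14} (1944), 3--4.

\bibitem{N} W. Niu, \emph{An asymptotic Sidon basis of order $3-\eta$}, arXiv:2607.11351.

\bibitem{P} C. Pilatte, \emph{A solution to the Erd\H{o}s--S\'ark\"ozy--S\'os problem on asymptotic Sidon bases of order 3}, Compos. Math. \textbf{160} (2024), 1418--1432; arXiv:2303.09659.

\end{thebibliography}

\end{document}
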